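\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{float}
\usepackage{amsmath,amssymb,amsthm}

\floatstyle{ruled}
\newfloat{algorithm}{tbp}{loa}
\floatname{algorithm}{Algorithm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\DeclareMathOperator{\rank}{rank}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}

\begin{document}

\title{A One--Determinant Proof of the Max--Flow/Min--Cut Theorem
for Linear Deterministic Relay Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The linear deterministic model describes broadcast and interference in a
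wireless relay network by matrices over a finite field. Tabatabaei Yazdi and
Savari proved that the unicast capacity of a layered network of this kind is
attained in a single use, by relays which only copy symbols, and that the
symbols to be copied can be found in polynomial time. Earlier proofs either
invoke a min--max theorem for matroids or polymatroids, or analyze a
path--rewiring algorithm. We give a half--page proof which uses only elementary
linear algebra. We pad the transfer matrix of the whole network to a square
matrix and add an indeterminate wherever a row and a column belong to the same
node. If the determinant is nonzero, any of its monomials gives a flow. If it is
zero, any dependence among the columns gives a cut that is too small. The
argument holds over every field, allows several sources and destinations, and
includes the two--dimensional Rado--Hall theorem. With field elements in place
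of the indeterminates it becomes a deterministic polynomial--time algorithm.
\end{abstract}

\section{Introduction}

In a wireless network one transmission reaches several receivers, and one
receiver hears a superposition of several transmissions. The classical theory of
network flows accounts for neither effect. The \emph{linear deterministic} model
of Avestimehr, Diggavi, and Tse \cite{ADT} keeps both, and replaces the noisy
channel by a linear map over a finite field $\F_q$. We begin by recalling it.

A layered network $\cN$ has a finite set of nodes $\cV$, partitioned into layers
$\cO_1,\dots,\cO_M$ with $M\ge2$. Node $v$ transmits a vector indexed by a set
$X_v$ and receives a vector indexed by a set $Y_v$. These sets are finite and
pairwise disjoint, with $Y_v=\emptyset$ in the first layer and $X_v=\emptyset$
in the last. For $\Omega\subseteq\cV$ write $\bar\Omega=\cV\setminus\Omega$,
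$X(\Omega)=\bigcup_{v\in\Omega}X_v$, and $Y(\Omega)=\bigcup_{v\in\Omega}Y_v$.
For a numerical function $f$ on the nodes write
$f(\Omega)=\sum_{v\in\Omega}f(v)$.

When layer $i$ transmits $\mathbf{x}_i$, layer $i+1$ receives
$\mathbf{y}_{i+1}=G_i\mathbf{x}_i$, where $G_i$ is a fixed matrix with rows
$Y(\cO_{i+1})$ and columns $X(\cO_i)$. We collect the channels in one matrix
\[
G=\operatorname{diag}(G_1,\dots,G_{M-1}),
\]
with rows $Y=Y(\cV)$ and columns $X=X(\cV)$, and we denote by $G[I,J]$ its
submatrix with rows $I$ and columns $J$. A \emph{cut} is any set
$\Omega\subseteq\cV$, and its \emph{value} is
\begin{equation}\label{eq:cut}
\cC(\Omega)=\rank G[Y(\bar\Omega),X(\Omega)].
\end{equation}

In a \emph{unicast} network $\cO_1=\{\cS\}$ and $\cO_M=\{\cD\}$. In a session of
length $\tau$ and rate $R$, the source $\cS$ encodes one of $q^{\tau R}$ equally
likely messages into $\tau$ vectors. Each relay transmits $\tau$ vectors computed
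from the $\tau$ vectors it has received, and the destination $\cD$ tries to
recover the message.

\begin{thm}[\cite{ADT}]\label{thm:capacity}
The capacity of a unicast network is
$\cC=\min\{\cC(\Omega):\cS\in\Omega,\ \cD\notin\Omega\}$.
\end{thm}

The original proof uses random codes and lets $\tau$ grow. Tabatabaei Yazdi and
Savari \cite{YS} showed that rate $\cC$ is already attained with $\tau=1$, by a
forwarding scheme that can be constructed in polynomial time. Our purpose is to
give a simpler proof of their theorem.

\subsection{Our Results and Techniques}

The forwarding schemes in question are described by the following notion of flow
from \cite{YS}.

\begin{defn}\label{def:flow}
A \emph{rate--$R$ flow} is an assignment $\ell$ of non--negative integers to the
nodes of $\cO_1\cup\cO_M$ with $\ell(\cO_1)=\ell(\cO_M)=R$. The network
\emph{supports} this flow if $\ell$ can be extended to all of $\cV$ so that every
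$G_i$ has a nonsingular $R\times R$ submatrix $A_i$ with $\ell(v)$ columns in
$X_v$ for each $v\in\cO_i$, and $\ell(v)$ rows in $Y_v$ for each
$v\in\cO_{i+1}$. We call $(A_1,\dots,A_{M-1})$ a \emph{solution}.
\end{defn}

\subsubsection*{Transmission Scheme:}

Take a solution in a unicast network. The source places $R$ message symbols on
its selected columns. Each relay $v$ copies the $\ell(v)$ symbols received on its
selected rows to its $\ell(v)$ selected columns. All other transmitted symbols
are zero. The map from the message to the selected rows of $\cD$ is then a
product of the $A_i$ and of permutation matrices, so $\cD$ can invert it.

\medskip

The numbers $\ell(v)$ at the relays need not be known in advance. All that
matters is that a relay selects as many columns as rows. This suggests
forgetting the layers. Let $G$ now be any matrix whose columns and rows are
partitioned into possibly empty sets $X_v$ and $Y_v$, $v\in\cV$, and define
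$\cC(\Omega)$ by \eqref{eq:cut}. We say that $G[I,J]$ has \emph{balance} $b$ if
\[
|J\cap X_v|-|I\cap Y_v|=b(v)\qquad\text{for every }v\in\cV.
\]
As usual, the $0\times0$ matrix has determinant $1$. In Section 2 we prove:

\begin{thm}\label{thm:matrix}
Let $G$ be such a matrix over an arbitrary field $\F$, and let
$b:\cV\to\mathbb{Z}$ satisfy $b(\cV)=0$. Then $G$ has a nonsingular submatrix of
balance $b$ if and only if
\begin{equation}\label{eq:balance}
\cC(\Omega)\ge b(\Omega)\qquad\text{for every }\Omega\subseteq\cV.
\end{equation}
\end{thm}

The proof examines a single determinant. It uses no induction, no submodularity,
no augmenting paths, and no result from matroid theory. In Section 3 a change of
notation turns it into the theorem of Tabatabaei Yazdi and Savari, in its most
general form.

\begin{thm}[{\cite[Theorems 4, 6, and 14]{YS}}]\label{thm:network}
Over any field, $\cN$ supports a rate--$R$ flow $\ell$ if and only if
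\begin{equation}\label{eq:network}
\cC(\Omega)\ge\ell(\cO_1\cap\Omega)+\ell(\cO_M\cap\bar\Omega)-R
\qquad\text{for every cut }\Omega.
\end{equation}
In particular:
\begin{enumerate}
\item[(a)] A unicast network supports the flow of integer rate $R\ge0$ if and
only if $R\le\cC$.
\item[(b)] A two--layer network supports $\ell$ if and only if
$\rank G_1[Y(W),X(U)]\ge\ell(U)+\ell(W)-R$ for all $U\subseteq\cO_1$ and
$W\subseteq\cO_2$.
\end{enumerate}
\end{thm}

Part (a) is the max--flow/min--cut theorem, and part (b) is the two--dimensional
Rado--Hall theorem. In the appendix we carry out the same proof with field
elements in place of indeterminates, which gives the algorithmic statements.

\begin{thm}[{cf.\ \cite[Theorems 7 and 8]{YS}}]\label{thm:algorithm}
Given a network over $\F_q$ and a flow $\ell$, one can find either a solution or
a cut violating \eqref{eq:network} in deterministic polynomial time. For a
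unicast network one can likewise find $\cC$, a minimum cut, and a solution of
rate $\cC$.
\end{thm}

\subsection{Related Work}

The proof in \cite{YS} first obtains Theorem \ref{thm:network}(b) by a
divide--and--conquer induction that starts from Rado's theorem \cite{Rado}. A
second induction joins the layers, using the submodularity of cuts and the
polymatroid intersection theorem. The same authors later gave a short proof of
part (b) \cite{YSblock}, by combining Rado's theorem with a result of Kung on
bimatroids \cite{Kung}. Goemans, Iwata, and Zenklusen \cite{GIZ1,GIZ2} modeled
the whole network by Schrijver's linking systems \cite{Sch}, so that the flow
theorem and efficient algorithms follow from matroid intersection or matroid
partition. These are the shortest earlier proofs of (b) and (a) that we know, and
each delegates its main step to a min--max theorem for matroids. Section 2
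replaces both the reduction and the theorem that is invoked. More general flow
models are studied in \cite{Fuj,RV}.

A second line of work, begun by Amaudruz and Fragouli \cite{AF} and continued in
\cite{EF,SR}, builds linearly independent paths one at a time. It is elementary,
but needs several kinds of rewiring steps and a long analysis. We claim no
improvement in running time over these algorithms or those of \cite{GIZ1}.

Our tools have a history of their own. Edmonds \cite{Edm} proved K\H{o}nig's
theorem by examining a dependence among the columns of a matrix of
indeterminates, and our treatment of the singular case follows that idea.
Hartfiel and Loewy \cite{HL} characterized the singular matrices whose entries
are constants or independent indeterminates; see also Murota's theory of mixed
matrices \cite{Mur}. The conclusion of Case 2 below could be deduced from their
criterion, but we prove it directly by one substitution. Mixed matrices were
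applied to wireline network coding by Harvey, Karger, and Murota \cite{HKM}, and
indeterminate relay coefficients were used in the present model by Kim and
M\'edard \cite{KM}. The algorithm in the appendix is a version of Geelen's method
of completing a matrix by changing one entry at a time \cite{Gee}. Our
contribution is the short route: once the theorem is stated in terms of balance,
padding reduces the entire network to one determinant, and both alternatives can
be read off from it.

\begin{rem*}
None of the results cited above is used in our proofs. This includes Theorem
\ref{thm:capacity}, which we recover at the end of the appendix.
\end{rem*}

\section{Proof of Theorem \ref{thm:matrix}}

\subsection{Proof of Necessity}

Let $G[I,J]$ be nonsingular of balance $b$. Its columns in $X(\Omega)$ are
independent, and deleting their rows in $Y(\Omega)$ lowers the rank by at most
$|I\cap Y(\Omega)|$. What remains is a submatrix of $G[Y(\bar\Omega),X(\Omega)]$.
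Hence $\cC(\Omega)\ge|J\cap X(\Omega)|-|I\cap Y(\Omega)|=b(\Omega)$.

\subsection{Proof of Sufficiency}\label{sec:suff}

Give each node $v$ extra zero rows or zero columns until
\begin{equation}\label{eq:pad}
|X_v|-|Y_v|=b(v).
\end{equation}
This changes neither the cut values nor the nonsingular submatrices, and it makes
$G$ square because $b(\cV)=0$. Form $H$ from $G$ by adding a separate
indeterminate $t_{yx}$ to the entry $(y,x)$ whenever row $y$ and column $x$
belong to the same node. Let $\K$ be the field of rational functions over $\F$ in
these indeterminates.

\medskip\noindent\textbf{Case 1: $\det H\ne0$.}
Choose a monomial $t_{y_1x_1}\cdots t_{y_kx_k}$, $k\ge0$, with a nonzero
coefficient in $\det H$. Up to sign, this coefficient is the minor of $G$
obtained by deleting the distinct rows $y_1,\dots,y_k$ and the distinct columns
$x_1,\dots,x_k$. Every node loses as many rows as columns, so by \eqref{eq:pad}
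we have a nonsingular submatrix of balance $b$.

\medskip\noindent\textbf{Case 2: $\det H=0$.}
Choose a nonzero $c\in\K^X$ with $Hc=0$, and let $\Omega$ be the set of nodes $v$
such that $c$ has a nonzero entry in $X_v$. Let $L\subseteq\K^Y$ be the span of
the columns of $H$ in $X(\Omega)$. These columns are dependent, so
$\dim L<|X(\Omega)|$.

We claim that $L$ contains the unit vector $e_y$ for every $y\in Y(\Omega)$. Pick
a column $x$ of the same node as $y$ with $c_x\ne0$. The substitution
$t_{yx}\mapsto t_{yx}+1$ is an automorphism of $\K$. It adds $1$ to the entry
$(y,x)$ of $H$, fixes the other entries, and takes $c$ to a vector $c'$ with the
same support. Applying it to $Hc=0$ gives
\[
Hc'+c'_x\,e_y=0 .
\]
Since $Hc'\in L$ and $c'_x\neq0$, the claim follows.

Now project $L$ onto the coordinates $Y(\bar\Omega)$. By the claim, the kernel
has dimension $|Y(\Omega)|$. The image is the column space of
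$H[Y(\bar\Omega),X(\Omega)]=G[Y(\bar\Omega),X(\Omega)]$, which has dimension
$\cC(\Omega)$ over $\K$ as over $\F$. Therefore
\begin{equation}\label{eq:count}
\cC(\Omega)=\dim L-|Y(\Omega)|<|X(\Omega)|-|Y(\Omega)|=b(\Omega).
\end{equation}
Thus \eqref{eq:balance} rules out Case 2, and the theorem is proved. \qed

\section{Proof of Theorem \ref{thm:network}}

Take $G=\operatorname{diag}(G_1,\dots,G_{M-1})$, and put $b=\ell$ on $\cO_1$,
$b=-\ell$ on $\cO_M$, and $b=0$ on the relays. Then $b(\cV)=0$ and
\[
b(\Omega)=\ell(\cO_1\cap\Omega)-\ell(\cO_M\cap\Omega)
=\ell(\cO_1\cap\Omega)+\ell(\cO_M\cap\bar\Omega)-R,
\]
so \eqref{eq:balance} is exactly \eqref{eq:network}.

A submatrix of $G$ has the form $\operatorname{diag}(A_1,\dots,A_{M-1})$, where
$A_i$ is a submatrix of $G_i$. It is nonsingular exactly when every $A_i$ has
independent rows and independent columns, that is, when every $A_i$ is square and
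nonsingular. It has balance $b$ exactly when it takes $\ell(v)$ columns at each
$v\in\cO_1$, $\ell(v)$ rows at each $v\in\cO_M$, and equally many rows and
columns at each relay $v$; call this common number $\ell(v)$. When both
conditions hold, the squareness of $A_i$ gives $\ell(\cO_i)=\ell(\cO_{i+1})$, so
every $A_i$ has order $R$. Hence the nonsingular submatrices of balance $b$ are
precisely the solutions of Definition \ref{def:flow}, and Theorem
\ref{thm:matrix} applies.

For (a), note that $b(\Omega)=R$ if $\cS\in\Omega$ and $\cD\notin\Omega$, while
$b(\Omega)\le0$ for all other cuts. For (b), put $U=\cO_1\cap\Omega$ and
$W=\cO_2\cap\bar\Omega$. \qed

\section*{Appendix}

\subsection*{Proof of Theorem \ref{thm:algorithm}:}

Define $b$ as in Section 3. We must find a nonsingular submatrix of balance $b$
or a cut with $\cC(\Omega)<b(\Omega)$. If $R>|X|$, then $\Omega=\cO_1$ is such a
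cut. Otherwise pad $G$ as in \eqref{eq:pad}. In terms of the original dimensions,
the padded matrix has order $n\le|X|+|Y|+R\le2|X|+|Y|$.

Let $\K$ now be the smallest extension of $\F_q$ with more than $n$ elements.
Either $\K=\F_q$, or $|\K|\le n^2$ and exhaustive search for an irreducible
polynomial constructs $\K$ in polynomial time. Algorithm \ref{alg:main} works
with a matrix $H$ over $\K$, and it only alters entries whose row and column
belong to the same node.

\begin{algorithm}[H]
\caption{\label{alg:main}A balanced nonsingular submatrix or a violated cut}
Start with $H=G$.
\begin{enumerate}
\item If $H$ is nonsingular, go to Step 4. Otherwise find $c\neq0$ with $Hc=0$.
\item Define $\Omega$ and $L$ from $H$ and $c$ as in Section \ref{sec:suff}. If
$e_y\in L$ for all $y\in Y(\Omega)$, output $\Omega$ and stop. Otherwise choose
$y\in Y(\Omega)$ with $e_y\notin L$, choose a column $x$ of the same node with
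$c_x\ne0$, and scale $c$ so that $c_x=1$.
\item \begin{enumerate}
\item If $e_y$ is not in the column space of $H$, add $1$ to $H_{yx}$ and go to
Step 1.
\item Otherwise solve $Hz=e_y$ with $z_x=0$. Choose $\lambda\ne0$ such that
$c-\lambda z$ is nonzero wherever $c$ is. Add $\lambda$ to $H_{yx}$, replace $c$
by $c-\lambda z$, and go to Step 2.
\end{enumerate}
\item While $H$ has an entry with $H_{yx}\ne G_{yx}$, reset it to $G_{yx}$ if this
keeps $H$ nonsingular, and otherwise delete row $y$ and column $x$. Output $H$.
\end{enumerate}
\end{algorithm}

If Step 2 outputs $\Omega$, then the dimension count \eqref{eq:count} applies
unchanged and gives $\cC(\Omega)<b(\Omega)$.

In Step 3 we have $Hc=0$ and $c_x=1$, so the columns other than $x$ already span
the column space of $H$. Hence Step 3(a) raises the rank by one. For the same
reason, in Step 3(b) the vector $z$ exists and the rank is unchanged. A suitable
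$\lambda$ exists because we must avoid only $0$ and at most one value for each
column other than $x$. The new matrix maps the new vector to
\[
H(c-\lambda z)+\lambda(c_x-\lambda z_x)e_y=-\lambda e_y+\lambda e_y=0.
\]
Since $e_y\notin L$, the vector $z$ has a nonzero entry outside $X(\Omega)$, so
$\Omega$ grows strictly. Thus Step 3 is executed at most $|\cV|$ times for each
value of the rank, and at most $n|\cV|$ times in all.

In Step 4, resetting an entry changes the determinant by a multiple of the
cofactor of that entry. If the reset would make $H$ singular, this cofactor is
nonzero, and the deletion keeps $H$ nonsingular. A deletion removes a row and a
column of the same node, so it preserves the balance. The output is therefore a
nonsingular submatrix of $G$ of balance $b$, and it contains none of the added
zero rows or columns. Step 4 treats at most $n|\cV|$ entries.

Each pass through Steps 1--3, and each entry in Step 4, costs $O(n^3)$ operations
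by Gaussian elimination. The total is $O(|\cV|\,n^4)$ operations in $\K$.

For a unicast network, run the procedure for $R=0,1,2,\dots$ until it returns a
cut. By Theorem \ref{thm:network}(a) this happens at $R=\cC+1\le|X|+1$, and the
preceding run gives a solution of rate $\cC$. The returned cut satisfies
$0\le\cC(\Omega)<b(\Omega)\le\cC+1$. It therefore contains $\cS$ but not $\cD$,
and it is a minimum cut. \qed

\subsection*{Proof of Theorem \ref{thm:capacity}:}

Theorem \ref{thm:network}(a) and the transmission scheme attain rate $\cC$
without error. The converse is the usual cut--set argument. Let $\Omega$ be a
minimum cut. In each of the $\tau$ uses, the contribution of $\Omega$ to the
signals received in $\bar\Omega$ lies in the column space of
$G[Y(\bar\Omega),X(\Omega)]$, which has $q^{\cC}$ elements. The source is in
$\Omega$, and a relay in $\bar\Omega$ transmits a function of what it receives.
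So, layer by layer, these $\tau$ contributions determine everything received in
$\bar\Omega$. Hence $\cD$ sees at most $q^{\tau\cC}$ different sequences, and it
decodes correctly with probability at most $q^{\tau(\cC-R)}$. No rate $R>\cC$ is
achievable. \qed

\end{document}
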